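\documentclass[10pt]{amsart}
\usepackage{tikz}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\hypersetup{colorlinks,linkcolor={teal},citecolor={teal},urlcolor={teal}}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\area}{area}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dz}[1]{\langle #1\rangle}

\begin{document}
\title{On the failure of the Erd\H{o}s square packing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $f(n)$ for the largest possible sum of the side lengths of $n$ non-overlapping squares in a unit square.
Contrary to a conjecture of Erd\H{o}s, $f(k^2+1)>k$ for every $k\geq 4$.
We prove that $f(k^2+1)=k+(\kappa+o(1))/k$ for a constant $\kappa$ with $1/\sqrt2-2/3\leq\kappa<1/2$, and we determine $n-f(n)^2$ up to an absolute constant factor for all $n$.
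\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $f(n)$ for the largest possible sum of the side lengths of $n$ squares with disjoint interiors in a unit square, and $g(n)$ for the same quantity when only axis-parallel squares are allowed.
By Cauchy--Schwarz, $g(n)\leq f(n)\leq\sqrt n$, with equality when $n$ is a perfect square.
Every other $n$ is uniquely of the form $k^2+2c+1$ with $|c|<k$.
The conjecture of Erd\H{o}s \cite{Erdos94} states that $f(k^2+1)=k$.
Erd\H{o}s--Soifer \cite{ES95} and Campbell--Staton \cite{CS05} extended it to $f(k^2+2c+1)=k+c/k$ and gave packings attaining this value, and Praton \cite{Praton08} reduced the extended conjecture to the original one.
Baek--Koizumi--Ueoro \cite{BKU24} settled the axis-parallel problem:
\begin{equation}\label{eq:g}
g(k^2+2c+1)=k+\frac ck\qquad(|c|<k).
\end{equation}
For work allowing rotations, see Dolan \cite{Dolan17}, Singh \cite{Singh26} and Yang \cite{Yang26}.
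In particular, Singh observed that a single counterexample would force $f(k^2+1)-k=\Omega(1/k)$.

We show that rotations change \eqref{eq:g} by a term of order $1/k$, which for $c=o(k)$ is governed by one constant.

\begin{theorem}\label{thm:A}
We have $f(k^2+1)>k$ for every $k\geq4$.
Moreover, there is a constant $\kappa$ with
$$
0.0404\ldots=\frac1{\sqrt2}-\frac23\leq\kappa<\frac12
$$
such that, for all integers $k,c$ with $|c|<k$,
$$
k+\frac{c+\kappa-|c|/k-o(1)}{k}\leq f(k^2+2c+1)\leq k+\frac{c+\kappa}{k}.
$$
Here $o(1)\to0$ as $k\to\infty$, uniformly in $c$.
\end{theorem}

Thus $f(n)>g(n)$ on a set of integers of lower density at least $\kappa$.
Cauchy--Schwarz gives only $\kappa\leq1/2$, so neither the conjectured value nor the bound $\sqrt n$ has the correct second term.
Our second result says how much of \eqref{eq:g} survives without any assumption on the orientations.

\begin{theorem}\label{thm:B}
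There is an absolute constant $\eta>0$ such that the following hold for $n=k^2+2c+1$ with $|c|<k$.
\begin{enumerate}
\item $\eta\,(1-c^2/k^2)\leq n-f(n)^2\leq 1-c^2/k^2$.
\item If $|c|\geq(1-\eta)k$, then $0\leq f(n)-g(n)\leq (k-|c|)^2/k^3$.
\end{enumerate}
\end{theorem}

For example, $f(k^2+2)=k+1/(k+1)+O(k^{-3})$.

We recall, but cannot document, an online announcement connected with \cite{Bloom} of a computer-found packing showing $f(17)>4$ by a margin of about $10^{-4}$.
We therefore claim no priority for the first sentence of Theorem~\ref{thm:A}, which follows from that inequality.
Such a margin would give a lower bound of about $0.0005$ for $\kappa$.
The remaining assertions are, to our knowledge, new.

The conjecture holds for $k=1$, and the case $k=2$ is attributed to Newman (see \cite{Yang26}).
We do not decide the case $k=3$, and we do not determine the exact value of $\kappa$.

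\section{The proofs}

It is convenient to rescale the container to $T=[0,L]^2$, where $L>0$ is real.
Let $S_1,\dots,S_n$ be a packing of $T$, where $S_i$ has side $d_i=1+\delta_i$ and is rotated by the angle $\theta_i\in(-\pi/4,\pi/4]$.
Let $U$ be the uncovered part of $T$, and put $W=\area(U)$.
We define the \emph{energy} of the packing by
\begin{equation}\label{eq:E}
E:=W+\sum_{i=1}^n\delta_i^2=L^2+n-2\sum_{i=1}^nd_i.
\end{equation}
An optimal packing has $\sum d_i=Lf(n)$, and hence
\begin{equation}\label{eq:Eopt}
E=n-f(n)^2+(L-f(n))^2.
\end{equation}
For a positive integer $k$, let $e(k,r):=2k^2+r-2kf(k^2+r)\geq0$ be the least energy of a packing of $k^2+r$ squares in $[0,k]^2$.
Following Praton \cite{Praton08}, we combine packings by inserting them into a grid.
Place containers of sides $k$ and $m$ along the diagonal of $[0,k+m]^2$, and fill the rest with unit squares. This gives
\begin{equation}\label{eq:glue}
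e(k+m,r+s)\leq e(k,r)+e(m,s).
\end{equation}

We begin with the case $c=0$ of Theorem~\ref{thm:A}.

\begin{theorem}\label{main}
The sequence $k(f(k^2+1)-k)$ is nondecreasing, and it is positive for $k\geq4$.
Its limit $\kappa$ satisfies $1/\sqrt2-2/3\leq\kappa<1/2$.
\end{theorem}

\begin{proof}[Proof of the monotonicity and the lower bounds]
The sequence equals $(1-e(k,1))/2$.
Since $e(1,0)=0$, it is nondecreasing by \eqref{eq:glue}, as in \cite{Singh26}.
So the limit exists, and
\begin{equation}\label{eq:kappa}
1-2\kappa=\inf_k e(k,1)=\lim_{k\to\infty}e(k,1).
\end{equation}

We now construct $k^2$ axis-parallel squares of total side $k^2-w$ that leave a hole in the shape of an inverted T, and we put a rotated square of side greater than $w$ into the hole.
Write $k=l+m$ with $l,m\geq1$, and take $a\geq1\geq b>0$ with $w:=k-la-mb>0$.
Fill the rectangles
$$
A=[0,la]\times[k-a,k],\qquad B=[la+w,k]\times[k-b,k]
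$$
with $l$ squares of side $a$ and $m$ squares of side $b$, respectively.
On the bottom edge of $[0,k]^2$, stand $k$ columns side by side, each made of $k-1$ equal squares.
From left to right, their heights are
$$
\underbrace{k-a,\ \dots,\ k-a}_{l},\qquad y_0:=k-b-w,\qquad\underbrace{k-b,\ \dots,\ k-b}_{m-1}.
$$
The heights add up to $k^2-k$, so the widths add up to $k$.
The column of height $y_0$ lies between
$$
x_1:=\frac{l(k-a)}{k-1}\quad\text{and}\quad x_2:=x_1+\frac{y_0}{k-1}.
$$
Suppose that $0<y_0\leq k-a$ and $x_2\geq la$, as will be the case in both choices below.
Then the first $l+1$ columns lie below $A$ and $B$, and the others lie below $B$ and to the right of $A$.
We have packed $k^2$ squares of total side $(k-w)+(k^2-k)=k^2-w$, and the region
$$
G:=\bigl([x_1,x_2]\times[y_0,k]\bigr)\setminus(A\cup B)
$$
is still free.
If $G$ contains a square of side $d$, then $k(f(k^2+1)-k)\geq d-w$.

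\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0) rectangle (4,4);
\foreach \i in {0,1,2}{
  \draw (0,\i*0.992) rectangle ++(0.992,0.992);
  \draw (0.992,\i*0.862) rectangle ++(0.862,0.862);
  \draw (1.854,\i*1.073) rectangle ++(1.073,1.073);
  \draw (2.927,\i*1.073) rectangle ++(1.073,1.073);
  \draw (1.657+\i*0.781,3.219) rectangle ++(0.781,0.781);
}
\draw (0,2.976) rectangle (1.024,4);
\filldraw[fill=lightgray] (0.992,2.649)--(1.622,2.586)--(1.685,3.216)--(1.055,3.279)--cycle;
\begin{scope}[shift={(7.2,2.2)},scale=1.3]
\draw (-0.5,-1.5) rectangle ++(1,1);
\draw (-1.5,-0.8333) rectangle ++(1,1);
\draw (0.5,-0.8333) rectangle ++(1,1);
\draw (-1.3333,0.1667) rectangle ++(1,1);
\draw (0.3333,0.1667) rectangle ++(1,1);
\filldraw[fill=lightgray] (0.5,0)--(0,0.5)--(-0.5,0)--(0,-0.5)--cycle;
\end{scope}
\end{tikzpicture}
\caption{The packing for $k=4$, and the hole as $k\to\infty$}
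\label{fig}
\end{figure}

First take $l=1$, $m=3$, $a=1.024$ and $b=0.781$ (Figure~\ref{fig}, left).
Then $w=0.633$, $y_0=2.586$, $x_1=0.992$ and $x_2=1.854$.
Let $S\subset[x_1,x_2]\times[y_0,4]$ be the square with vertices
$$
(0.992,\,2.649),\quad(1.622,\,2.586),\quad(1.685,\,3.216),\quad(1.055,\,3.279).
$$
The function $10x-y$ is at least $7.271$ on $S$ and at most $7.264$ on $A$.
The function $x+10y$ is at most $33.845$ on $S$ and at least $33.847$ on $B$.
Hence $S\subset G$.
Its side $d$ satisfies
$$
d^2=0.63^2+0.063^2=0.400869>0.400689=w^2.
$$
Therefore $f(17)>4$, and the sequence is positive for all $k\geq4$.

Next take $l=m$, $a=1+1/(6m)$ and $b=1-5/(6m)$, so that $w=2/3$.
As $m\to\infty$, we have $x_1=m+o(1)$, $x_2=m+1+o(1)$ and $y_0=k-5/3+o(1)$.
Move the origin to $(m+1/2,\,k-7/6)$.
The rectangle in the definition of $G$ then tends to $[-1/2,1/2]\times[-1/2,7/6]$.
The lower right corner of $A$ tends to $(-1/3,1/6)$, and the lower left corner of $B$ tends to $(1/3,1/6)$.
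So for any fixed $t<1/2$ and all large $m$, the region $G$ contains the square $\{|x|+|y|\leq t\}$ of side $\sqrt2\,t$ (Figure~\ref{fig}, right).
This proves $\kappa\geq1/\sqrt2-2/3$.
\end{proof}

For the upper bound we study packings with $E\leq\varepsilon$, where $\varepsilon\leq10^{-4}$ is a sufficiently small positive absolute constant.
In such a packing, $|\delta_i|\leq1/100$ for all $i$.
The constants implied by $O(\cdot)$ and $\lesssim$ are absolute, and they remain valid when $\varepsilon$ is decreased.

The first lemma bounds the angles.
Its local step, that nearby squares with different orientations waste area, is a version for unequal squares of an idea of Roth--Vaughan \cite{RV78}.

\begin{lemma}\label{lem:angle}
If $E\leq\varepsilon$, then $\sum_i\theta_i^2\lesssim W^2$.
\end{lemma}

\begin{proof}
The complement of $T$ splits into four quadrants arranged as a pinwheel.
Tile them with axis-parallel unit squares, so that we have a packing of the plane with uncovered set $U$.
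Write $D(z,r)$ for the closed disc with center $z$ and radius $r$.
We claim that if two squares $S,S'$ have angles $\theta,\theta'$ and centers $z,z'$ with $|z-z'|\leq3$, then
\begin{equation}\label{eq:local}
\bigl||\theta|-|\theta'|\bigr|\lesssim\area(U\cap D(z,4)).
\end{equation}

The disc $D(z,4)$ contains at most $M$ vertices of squares, for an absolute constant $M\geq1$.
Put $\rho=1/(100M)$.
Translate the segment $zz'$ perpendicularly to itself by $t\in[-1/4,1/4]$.
A given vertex is within $8\rho$ of the translate only for $t$ in an interval of length at most $16\rho$.
Since $16\rho M<1/2$, some translate $\Lambda$ is at distance more than $8\rho$ from all vertices.
Its endpoints lie in $S$ and $S'$.

Let $v\in\Lambda$, and consider a square that meets $D(v,2\rho)$.
At most one of the four lines containing its sides meets $D(v,5\rho)$: parallel ones are too far apart, and perpendicular ones would give a vertex within $5\sqrt2\rho<8\rho$ of $v$.
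So inside $D(v,5\rho)$ the square coincides with a half-plane, and it covers an arc of the boundary circle of angle at least $2\arccos(2/5)>2\pi/3$.
It follows that at most two squares meet $D(v,2\rho)$.

Suppose that two distinct squares meet $D(v,\rho)$.
They cut caps from $D(v,2\rho)$ with half-angles $\alpha,\alpha'\geq\pi/3$.
Let $\pi-\phi$ be the angle between the axes of these caps.
The absolute values of the angles of the two squares differ by at most $\phi$.
The caps do not overlap, so $\alpha+\alpha'\leq\pi-\phi$, and
$$
\area(U\cap D(v,2\rho))=\int_\alpha^{\pi-\alpha'}8\rho^2\sin^2t\,dt\geq6\rho^2\phi.
$$
Now subdivide $\Lambda$ into $O(1)$ pieces of length at most $\rho/2$.
We may assume $\varepsilon<\pi\rho^2/4$, so we can choose a square within $\rho/2$ of each subdivision point, taking $S$ and $S'$ at the ends.
Two consecutive chosen squares meet a common disc $D(v,\rho)$ with $v\in\Lambda$.
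Summing the last estimate along $\Lambda$ proves \eqref{eq:local}.

For $v\in\mathbb Z^2$, let $\Theta(v)$ be the largest value of $|\theta|$ among the squares with center in $D(v,1)$.
Such squares exist because some square meets $D(v,\rho/2)$.
By \eqref{eq:local}, the sum of $|\Theta(v)-\Theta(v')|$ over all pairs of adjacent lattice points is $O(W)$.
We finish with the usual proof of the planar Sobolev inequality.
As $\Theta$ has finite support, $\Theta(v)$ is at most the total variation of $\Theta$ along the row of $v$, and also at most that along the column of $v$.
Multiplying these bounds and summing over $v$ gives $\sum_v\Theta(v)^2\lesssim W^2$.
The discs $D(v,1)$ cover the plane and each contains $O(1)$ centers, so the lemma follows.
\end{proof}

The next lemma adapts the lattice counting in Baek's proof of \eqref{eq:g} in \cite{BKU24}.
That proof uses two integer-valued functions, one of $x$ and one of $y$.
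With rotations, both functions depend on both variables, and we control this dependence by the weak type $(1,1)$ inequality of Calder\'on--Zygmund \cite{CZ52,CZ54}.
On the torus $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, it states that
\begin{equation}\label{eq:CZ}
\area\{|\partial_i\partial_j\Delta^{-1}h|>\lambda\}\lesssim\|h\|_{L^1}/\lambda
\end{equation}
for all smooth $h$ and all $\lambda>0$.
Here $\partial_i\partial_j\Delta^{-1}$ is the Fourier multiplier equal to $\xi_i\xi_j/|\xi|^2$ for $\xi\in\mathbb Z^2\setminus\{0\}$ and to $0$ for $\xi=0$.
(Singular integrals play a related role in M\"uller's work \cite{Muller99} on nearly diagonal gradients.)

\begin{lemma}\label{lem:parity}
If $L$ is an integer and $E\leq\varepsilon$, then $n-L^2$ is even.
\end{lemma}

\begin{proof}
For a compactly supported integrable function $h$ on $\mathbb R^2$, let $\Pi h(z)=\sum_{v\in\mathbb Z^2}h(z+v)$ be its periodization.
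Identities between functions are understood almost everywhere.

Fix $i$, and for the moment put the origin at the center of $S_i$.
Set $\tau=\tan\theta_i$ and $\ell_i=d_i/\cos\theta_i$, and consider the strips
\begin{align*}
V&=\{|x+\tau y|\leq\ell_i/2\},& V_0&=\{|x|\leq1/2\},\\
H&=\{|y-\tau x|\leq\ell_i/2\},& H_0&=\{|y|\leq1/2\}.
\end{align*}
Then $S_i=V\cap H$.
The functions $p_i=\Pi\one_{V\cap H_0}$ and $q_i=\Pi\one_{V_0\cap H}$ are integer-valued and have mean $\ell_i$.
Since $\Pi\one_{V_0\cap H_0}=1$, we have
\begin{equation}\label{eq:split}
\Pi\one_{S_i}=p_i+q_i-1+\Pi h_i,\qquad h_i:=(\one_V-\one_{V_0})(\one_H-\one_{H_0}).
\end{equation}
By Lemma~\ref{lem:angle}, $\theta_i$ is small.
At a point where $h_i\neq0$ we therefore have $|x|,|y|\leq1$, and so both $|x|$ and $|y|$ are within $|\tau|+|\ell_i-1|$ of $1/2$.
Thus $\|h_i\|_{L^1}\lesssim\delta_i^2+\theta_i^2$.

For $|y|<1/2$ we can write $p_i(x,y)=1+\chi(x+\tau y)$, where
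$$
\chi(t)=\#\{j\in\mathbb Z:|t+j|\leq\ell_i/2\}-1,\qquad\int_0^1|\chi|=|\ell_i-1|.
$$
Across the circle $y=1/2$, the function $p_i$ jumps by $\chi(x-\tau/2)-\chi(x+\tau/2)$.
Hence $\partial_yp_i=\partial_x\mu_i$ as distributions on $\mathbb T^2$, where
$$
\mu_i:=\tau(p_i-1)\,dx\,dy-\Bigl(\int_{-\tau/2}^{\tau/2}\chi(x+t)\,dt\Bigr)\,dx\big|_{y=1/2}.
$$
This signed measure has total variation at most $2|\tau||\ell_i-1|\lesssim\delta_i^2+\theta_i^2$.
In the same way, $\partial_xq_i=\partial_y\nu_i$ for a measure $\nu_i$ satisfying the same bound.

Return to the original coordinates, and let $P,Q,\mu,\nu$ be the sums of $p_i,q_i,\mu_i,\nu_i$ over $i$.
As $L$ is an integer, $\Pi\one_T=L^2$.
Summing \eqref{eq:split} gives
$$
P+Q=L^2+n-F,\qquad F:=\Pi\one_U+\sum_i\Pi h_i.
$$
Together with $\partial_yP=\partial_x\mu$ and $\partial_xQ=\partial_y\nu$, this yields
\begin{equation}\label{eq:laplace}
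\Delta P=-\partial_x^2F+\partial_x\partial_y(\mu-\nu).
\end{equation}
By Lemma~\ref{lem:angle}, the $L^1$ norm of $F$ and the total variations of $\mu$ and $\nu$ are $O(E)$.

Let $\bar P=\sum\ell_i$ be the mean of $P$, and let $P_t$ be the convolution of $P$ with a smooth nonnegative approximate identity.
Convolving \eqref{eq:laplace} with the same kernel and applying \eqref{eq:CZ}, we obtain
$$
\area\{|P_t-\bar P|>1/4\}\lesssim E.
$$
On the other hand, \eqref{eq:E} and Lemma~\ref{lem:angle} give
$$
\bar P=\sum_id_i+O\Bigl(\sum_i\theta_i^2\Bigr)=\frac{L^2+n}2+O(E).
$$
Suppose that $n-L^2$ is odd.
Since $P$ is integer-valued and $\varepsilon$ is small, $|P-\bar P|\geq1/3$ almost everywhere.
As $P_t\to P$ in $L^1$, the area above tends to $1$.
Thus $1\lesssim E\leq\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Lemma~\ref{lem:parity} shows that $e(k,1)>\varepsilon$ for every $k$.
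By \eqref{eq:kappa}, $\kappa\leq(1-\varepsilon)/2$.
\end{proof}

Since $f(k^2+2c+1)=k+c/k+(1-e(k,2c+1))/(2k)$, the following corollary completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}
Uniformly for $|c|<k$, we have
$$
1-2\kappa\leq e(k,2c+1)\leq1-2\kappa+2|c|/k+o(1).
$$
\end{corollary}

\begin{proof}
Let $m\geq2$ and $|j|<m$.
By \eqref{eq:g}, $g(m^2+2j)$ equals $m+j/(m+1)$ if $j>0$, and $m+j/(m-1)$ if $j<0$.
As $f\geq g$ and $e(m,0)=0$, we get $e(m,2j)\leq2|j|/(m-1)$.
For large $m$, \eqref{eq:kappa} and \eqref{eq:glue} now give
$$
1-2\kappa\leq e(k+m,1)\leq e(k,2c+1)+\frac{2|c|}{m-1},
$$
and the lower bound follows by letting $m\to\infty$.
If $|c|>k/2$, then the upper bound follows from $e(k,2c+1)\leq1$, which holds by \eqref{eq:g}.
Otherwise put $l=\lfloor\sqrt k\rfloor$.
For large $k$ we have
\[
e(k,2c+1)\leq e(l,1)+e(k-l,2c)\leq1-2\kappa+2|c|/k+o(1).\qedhere
\]
\end{proof}

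Theorem~\ref{thm:B} needs one more lemma.
We write $\{t\}$ for the fractional part of $t$, and $\dz t$ for the distance from $t$ to the nearest integer.

\begin{lemma}\label{lem:lines}
If $f(n)\geq1/\varepsilon$ and $n-f(n)^2\leq\varepsilon$, then
$$
n-f(n)^2\geq2\{f(n)\}(1-\{f(n)\}).
$$
\end{lemma}

\begin{proof}
Scale an optimal packing so that $L=f(n)$.
Then $\sum d_i=L^2$ and $E=n-f(n)^2$.
Define $\varphi=1/d_i-1$ on $S_i$ and $\varphi=0$ on $U$, so that
$$
\int_T\varphi=W,\qquad\int_T\varphi^2=E-W.
$$
Put $R(y)=\int_0^L\varphi(x,y)\,dx$ and $C(x)=\int_0^L\varphi(x,y)\,dy$.
For an axis-parallel tiling, $L+R(y)$ counts the squares on a horizontal line.
We claim that in general it is close to an integer on average:
\begin{equation}\label{eq:nearint}
\frac1L\int_0^L\dz{L+R(y)}\,dy\lesssim\sqrt\varepsilon\,W.
\end{equation}

All angles are small by Lemma~\ref{lem:angle}, so we may speak of the left, right, top and bottom sides of a square.
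Let $(x_i,y_i)$ be the center of $S_i$, and define on $S_i$ the function
$$
u_i(x,y)=x-\frac12-\frac{(x-x_i)\cos\theta_i+(y-y_i)\sin\theta_i}{d_i}.
$$
It satisfies $u_i\equiv x\pmod1$ on the left and right sides of $S_i$.
Its oscillation on $S_i$ is $O(|\delta_i|+|\theta_i|)$, and $\partial_xu_i=-\varphi+O(\theta_i^2)$.

Consider a segment $[0,L]\times\{y\}$ in $T$ containing no vertex.
Let $I(y)$ be the set of indices of the squares that it meets, and note that $\#I(y)\lesssim L$.
Let $w(y)$ be its uncovered length, and let $b(y)$ be the number of top and bottom sides that it crosses.
The segment consists of chords of squares alternating with gaps, where a gap may have length zero.
Follow it from left to right, recording the value $u=0$ at the start, $u=u_i$ on the chord of $S_i$, and $u=L$ at the end.
With at most $b(y)$ exceptions, a gap has $u\equiv x\pmod 1$ at both ends, so the change of $u$ across it is congruent to its length.
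Consequently, if we put
$$
\omega(y):=\min\Bigl\{1,\ w(y)+b(y)+\sum_{i\in I(y)}(|\delta_i|+|\theta_i|)\Bigr\},
$$
then
\begin{equation}\label{eq:phase}
\dz L\lesssim\omega(y),\qquad\sup_{S_i}\dz{u_i}\lesssim\omega(y)\quad(i\in I(y)).
\end{equation}
Set $\omega=0$ outside $[0,L]$.
We have $\int w=W$, and $\int b\lesssim\sum|\theta_i|\lesssim LW$ by Lemma~\ref{lem:angle} and $n\lesssim L^2$.
Since $\omega^2\lesssim w+b+L\sum_{i\in I(y)}(\delta_i^2+\theta_i^2)$, it follows that $\int\omega^2\lesssim LE$.

A square met at height $y$ is met at all heights in a subinterval of $[y-2,y+2]$ of length at least $1/2$.
By averaging, \eqref{eq:phase} therefore also holds with $\omega(y)$ replaced by $\Omega(y):=\int_{y-2}^{y+2}\omega$.
So the change of $u$ across an exceptional gap is within $O(\Omega(y))$ of an integer.
Adding up all the changes of $u$ along the segment, we find
$$
\dz{L+R(y)}\lesssim w(y)+\sum_{i\in I(y)}\theta_i^2+b(y)\Omega(y).
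$$
The first two terms have integral $O(W)$.
For the third, note that the top and bottom sides of $S_i$ have height $O(|\theta_i|)$, and that any given height is within $3$ of $y_i$ for $O(L)$ indices $i$.
By Cauchy--Schwarz and Lemma~\ref{lem:angle},
$$
\int_0^Lb\,\Omega\lesssim\sum_i|\theta_i|\int_{y_i-3}^{y_i+3}\omega\lesssim W\Bigl(L\int\omega^2\Bigr)^{1/2}\lesssim L\sqrt E\,W.
$$
As $E\leq\varepsilon$ and $1/L\leq\varepsilon$, this proves \eqref{eq:nearint}.

Put $\lambda=\{L\}$.
Every real $t$ satisfies $t(t-1)\geq-\dz t$.
Taking $t=R(y)+\lambda$, we get
$$
R(y)^2\geq\lambda(1-\lambda)+(1-2\lambda)R(y)-\dz{L+R(y)}.
$$
Since $\int R=W$, \eqref{eq:nearint} gives $L^{-1}\int R^2\geq\lambda(1-\lambda)-O(\sqrt\varepsilon\,W)$.
By symmetry, the same bound holds for $C$.
The orthogonal projection of $\varphi\in L^2(T)$ onto the sums of a function of $x$ and a function of $y$ is $C(x)/L+R(y)/L-W/L^2$.
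Comparing norms, we obtain
$$
E-W\geq\frac1L\int_0^LR^2+\frac1L\int_0^LC^2-\frac{W^2}{L^2}\geq2\lambda(1-\lambda)-O(\sqrt\varepsilon\,W).
$$
For small $\varepsilon$ the error term is at most $W$, and so $E\geq2\lambda(1-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Abbreviate $f=f(n)$, $g=g(n)$ and $E=n-f^2$, and let $\eta\leq\varepsilon/2$.
By \eqref{eq:g}, we have $k-1<g\leq f\leq\sqrt n<k+1$ and
$$
E\leq n-g^2=1-c^2/k^2.
$$

(1) It remains to prove the lower bound.
We have $E>0$: otherwise \eqref{eq:Eopt} would give a tiling of $[0,\sqrt n]^2$ by unit squares, although $\sqrt n$ is not an integer.
By decreasing $\eta$, we may therefore ignore the finitely many $n$ with $f<1/\varepsilon$.
We may also assume $E\leq\varepsilon/2$.
Then Lemma~\ref{lem:lines} shows that $|f-m|\leq E$, where $m$ is the integer nearest to $f$.
By \eqref{eq:Eopt}, an optimal packing scaled to $L=m$ has energy at most $E+E^2\leq\varepsilon$.
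So $n-m^2$ is even by Lemma~\ref{lem:parity}, which forces $m=k\pm1$.
Hence
$$
1-\frac{c^2}{k^2}\leq\frac{2(k-|c|)}k\leq\frac{|n-m^2|}k\leq\frac{E+(f+m)|f-m|}k\leq5E.
$$

(2) Put $s=1-|c|/k$, so that $1/k\leq s\leq\eta$.
Then $E\leq2s-s^2\leq\varepsilon$ and $f>k-1\geq1/\varepsilon$, so Lemma~\ref{lem:lines} applies.
The function $2\{t\}(1-\{t\})$ is $2$-Lipschitz and equals $2s-2s^2$ at $t=g$.
Therefore
$$
2s-s^2-(f-g)(f+g)=E\geq2s-2s^2-2(f-g).
$$
Since $f+g-2\geq k$, we conclude that $f-g\leq s^2/k=(k-|c|)^2/k^3$.
\end{proof}

\end{document}
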